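\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sg}[1]{\langle #1 \rangle}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{defn}{Definition}

\title{The Non-Messing-Up Phenomenon and the Worst Case of Shellsort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Non-Messing-Up Theorem bounds the running time of Shellsort in terms of the Frobenius problem. We prove that this bound is tight for every increment sequence, up to a factor polynomial in the number $p$ of passes. We then find the best possible worst case for every $p$. It is $n^{1+1/X_p}$, again up to a factor polynomial in $p$, where $X_p$ is an explicit rational number with $\sqrt{p}-1/2 < X_p \le \sqrt{p}$. In particular, the sharp constant in Poonen's bound $n^{1+c/\sqrt{p}}$ is $c=1$.
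\end{abstract}

\maketitle

\section{Introduction}

Sorting the columns of a rectangular array does not disturb the order in its rows. This is the Non-Messing-Up Theorem, studied by David Gale and Richard M.~Karp in \cite{gale}. Its best known application is to the sorting algorithm of Donald L.~Shell \cite{shell}, where it takes the following form (see \cite[\S 5.2.1]{knuth}).

A \emph{labeling} of $[n]=\{1,\ldots,n\}$, where $n \ge 2$, is an injective map $\lambda:[n]\to\R$. The residue classes modulo $h$ cover $[n]$ by disjoint chains, and to \emph{$h$-sort} a labeling is to put the labels of each of these chains in increasing order. A labeling is \emph{$h$-sorted} if this changes nothing.

\begin{thm}\label{nmu}
A $g$-sorted labeling is still $g$-sorted after it has been $h$-sorted.
\end{thm}

\begin{proof}
Label the integers below $1$ by $-\infty$ and those above $n$ by $+\infty$, and let $U_t$ be the set of integers whose labels exceed $t$. The labeling is $g$-sorted exactly when $U_t+g\subseteq U_t$ for all real $t$. In each residue class, an $h$-sort turns $U_t$ into the final segment obtained by adding and deleting equally many elements. This operation on sets preserves inclusions and commutes with translations.
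\end{proof}

\begin{example}
\[7\,4\,8\,2\,6\,1\,5\,3 \ \xrightarrow{\text{$3$-sort}}\ 2\,3\,1\,5\,4\,8\,7\,6 \ \xrightarrow{\text{$2$-sort}}\ 1\,3\,2\,5\,4\,6\,7\,8\]
\end{example}

Write $\sg{u_1,\ldots,u_m}$ for the set of nonnegative integer combinations of $u_1,\ldots,u_m$, taken to be $\{0\}$ if $m=0$. Order $[n]$ by putting $x\preceq y$ when $y-x\in\sg{u_1,\ldots,u_m}$. By Theorem~\ref{nmu}, sorting with $u_1,\ldots,u_m$ in turn produces a linear extension of this poset. For two coprime integers, the poset is a convex subposet of one of the cylinders in Bridget Eileen Tenner's classification of non-messing-up posets \cite{tenner}. Tenner asks about using more than two sets of chains, and about the linear extensions that sorting produces. This paper studies how far from sorted these linear extensions can be, which is the question that governs the worst case of Shellsort.

\begin{defn}
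An \emph{increment sequence} is a list $H=(h_1,\ldots,h_p)$ of distinct positive integers with $h_p=1$, not necessarily decreasing. The $j$th \emph{pass} of Shellsort is an $h_j$-sort, carried out by straight insertion in each chain.
\end{defn}

\begin{defn}
An \emph{$h$-inversion} is a pair $x<y$ with $h \mid y-x$ and $\lambda(x)>\lambda(y)$. An $h$-sort makes one exchange for each $h$-inversion. The \emph{cost} $W(H,n)$ is $n$ plus the largest total number of exchanges that Shellsort makes on a labeling of $[n]$. The least cost of a sequence with at most $p$ increments is $W_p(n)$.
\end{defn}

The number of comparisons in the worst case lies between $W(H,n)/3$ and $p\,W(H,n)$, so the main results hold for comparisons as well. The cost will be described by the following quantity.

\begin{defn}
The \emph{Frobenius multiplier} $\kappa(H,n)$ is the largest integer $k$ such that, for some $j$,
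\[kh_j<n \quad\text{and}\quad kh_j\notin\sg{h_1,\ldots,h_{j-1}}.\]
\end{defn}

The first increment below $n$ shows that $\kappa(H,n)\ge1$. By Theorem~\ref{nmu}, pass $j$ finds no inversion at a distance in $\sg{h_1,\ldots,h_{j-1}}$, so it makes at most $n\kappa(H,n)$ exchanges. Therefore
\begin{equation}\label{classical}
W(H,n)\le 2p\,n\,\kappa(H,n).
\end{equation}
This argument underlies the upper bounds of Pratt \cite{pratt}, of Sedgewick \cite{sedgewick}, and of Incerpi and Sedgewick \cite{incerpi}. It leaves two questions, both answered here.

The first is whether \eqref{classical} is tight. A distance outside $\sg{h_1,\ldots,h_{j-1}}$ allows any one pair at that distance to be inverted, but a lower bound needs many pairs to be inverted at once. Pratt \cite{pratt} proved tightness for certain nearly geometric sequences. Weiss and Sedgewick \cite{weiss} proved it for Sedgewick's sequence, and suggested that matching lower bounds hold in general. Recently Zang \cite{zang} obtained lower bounds by a Fourier method, and Liu \cite{liu} matched one of them for a particular sequence. Zhao and Ni \cite{zhao} proved a general converse to the bound for pass $j$, but it loses the factor $h_{j-1}$, which may be a power of $n$. They obtained a constant factor for two generators. Theorem~\ref{answer} states that, for every sequence and an absolute constant $C$,
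\[W(H,n)\ge \frac{n\,\kappa(H,n)}{Cp^3}.\]
Thus the Frobenius problem determines the cost up to a constant factor when $p$ is fixed, and up to a power of $\log n$ when $p=O(\log n)$, as it is for the sequences used in practice.

The second question is how well $p$ passes can do. Poonen \cite{poonen} proved a lower bound of the form $n^{1+c/\sqrt p}$ (see also Plaxton and Suel \cite{plaxton}), and upper bounds of this form are known with a larger constant. For instance, the products $a^i(a+1)^j$ with $i+j<k$ give the exponent $1+2/(k+1)$ in $k(k+1)/2$ passes, which corresponds to the constant $\sqrt2$. Theorem~\ref{exponent} finds the exact exponent for every $p$. For $p=3,\ldots,8$ it is
\[\frac53,\quad \frac{11}{7},\quad \frac{35}{23},\quad \frac{28}{19},\quad \frac{179}{125},\quad \frac75,\]
and in general it is $1+1/\sqrt p+O(1/p)$. The first two of these values are attained by classical constructions; see the survey \cite{survey}. The average case behaves differently, as Du and Wan \cite{du} have shown that $O(n\log n)$ comparisons can suffice there.

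Section~2 collects the tools, chiefly the flatness theorem for convex sets without lattice points, and defines the exponents. Section~3 proves the two main theorems. Its central step turns a single nonrepresentable distance into a linear extension with many inversions. Section~4 draws consequences for sequences with many increments and lists some open questions.

\section{Preliminary results}

Two published results will be used. The first is Khinchine's flatness theorem, with the bound of Kannan and Lov\'asz \cite{kl}. The \emph{length} of a closed interval $[\alpha,\beta]$ is $\beta-\alpha$.

\begin{thm}\label{flat}
There is a nondecreasing function $\phi(d)\ge1$, with $\phi(d)=O(d^2)$, that has the following property. If a convex body $Q\subset\R^d$ contains no point of $\Z^d$, then for some nonzero $c\in\Z^d$ the interval $c\cdot Q=\{c\cdot a: a\in Q\}$ has length at most $\phi(d)$.
\end{thm}

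Reis and Rothvoss \cite{reis} showed that one may take $\phi(d)=O(d\log^3 (2d))$. The second result is the fundamental lemma of the sieve \cite[Theorem~2.5]{sieve}, combined with Mertens's estimate for $\prod(1-1/q)$ over primes $q<Z$.

\begin{thm}\label{rough}
There is an absolute constant $C_0\ge1$ such that, for $Z\ge2$, any $N\ge Z^{C_0}$ consecutive integers include at least $N/(C_0\log Z)$ integers with no prime factor below $Z$.
\end{thm}

Theorem~\ref{flat} will be applied to polytopes that need not have full dimension.

\begin{lem}\label{slice}
Let $Q\subset\R^m$ be a nonempty polytope with rational vertices, and let $K$ be a positive integer such that $KQ$ contains no integer point. Then there is $c\in\Z^m$ such that the interval $c\cdot Q$ has length at most $\phi(m)/K$ and is not a single integer.
\end{lem}

\begin{proof}
After a change of basis of $\Z^m$, the affine hull of $Q$ is $\R^d\times\{b\}$ for some $b\in\R^{m-d}$. If a coordinate of $b$ is not an integer, let $c$ be that coordinate function. Otherwise $d\ge1$, and the projection of $KQ$ to $\R^d$ is a convex body with no integer point. Theorem~\ref{flat} then provides $c$, and $c\cdot Q$ has positive length.
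\end{proof}

\begin{lem}\label{multiples}
Suppose that $[\alpha,\beta]$ contains no integer, and that $L$ is a positive integer with $L(\beta-\alpha)\le1/4$. Then $[k\alpha,k\beta]$ contains no integer for at least half of the values $k\in\{1,\ldots,L\}$.
\end{lem}

\begin{proof}
Call $k \le L$ \emph{bad} if $[k\alpha,k\beta]$ contains an integer, and set $\delta=\beta-\alpha$. The value $1$ is not bad, so the lemma holds if no two consecutive values are bad.

Suppose that $k$ and $k+1$ are both bad. The difference of the two corresponding integers lies in $[\alpha-k\delta,\beta+k\delta]$. Translating $[\alpha,\beta]$ by an integer, or reflecting it about $0$, does not change which values are bad. Thus it may be assumed that this difference is $0$ and that $\alpha>0$. Then $\beta\le(k+1)\delta\le1/4$. Every bad value $k'$ satisfies $N\le k'\beta\le N+1/4$ for an integer $N$ with $1\le N\le L\beta$. Each $N$ accounts for at most $1/(4\beta)+1\le1/(2\beta)$ values $k'$, so at most $L/2$ values are bad.
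\end{proof}

The next lemma reflects Kannan's description of the Frobenius number as a covering radius \cite{kannan}. Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer.

\begin{lem}\label{frobenius}
Let $u_1,\ldots,u_d$ be positive integers, all less than $Y$, with greatest common divisor $1$. Suppose that for every integer $a$ not divisible by $u_1$ there is an index $i$ with $\|au_i/u_1\|>u_i/Y$. Then every integer $t\ge\phi(d)Y$ lies in $\sg{u_1,\ldots,u_d}$.
\end{lem}

\begin{proof}
Otherwise the simplex $Q=\{a\in\R_{\ge0}^d:\sum a_iu_i=t\}$ has no integer point. Take $c$ from Lemma~\ref{slice} with $K=1$. The values of $c$ at the vertices of $Q$ are $tc_i/u_i$, so
\[|c_i-c_1u_i/u_1|\le u_i\phi(d)/t\le u_i/Y<1\]
for all $i$. By hypothesis $u_1$ divides $c_1$, and hence $c_i=c_1u_i/u_1$ for all $i$. Then $c\cdot Q$ is the single integer $tc_1/u_1$, a contradiction.
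\end{proof}

It remains to define the exponents.

\begin{defn}
For a real number $X$, define $e_1(X),e_2(X),\ldots$ by
\begin{equation}\label{recursion}
e_j+1=\min\left(\{X\}\cup\left\{\frac{e_{j-1}+\cdots+e_{j-d}}{d-1}: 2\le d\le j-1\right\}\right).
\end{equation}
Let $X_p$ be the solution of $e_p(X)=0$.
\end{defn}

By induction, each $e_j$ is a continuous function of $X$ made of finitely many linear pieces, with rational coefficients and slopes at least $1$. Therefore $X_p$ is a well-defined rational number. Induction also gives $e_1\ge e_2\ge\cdots$, since each term in the minimum for $e_j$ is at least the corresponding term for $e_{j+1}$. It follows that $1=X_1\le X_2\le\cdots$.

\begin{example}
For $X=23/12$, the numbers $e_1,\ldots,e_5$ are $\frac{11}{12},\frac{11}{12},\frac{10}{12},\frac{4}{12},0$, so $X_5=23/12$. The first few values are as follows.
\[\begin{array}{c|cccccccc}
p&1&2&3&4&5&6&7&8\\ \hline
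X_p&1&1&3/2&7/4&23/12&19/9&125/54&5/2
\end{array}\]
\end{example}

\section{Characterization of the worst case}

The characterization has three parts. The first constructs a bad labeling for one pass, the second deduces that \eqref{classical} is tight, and the third minimizes the Frobenius multiplier.

As in the earlier lower bounds of \cite{pratt,weiss,poonen}, the bad labeling is left unchanged by all passes before the expensive one. To find it, a polytope is sliced repeatedly along flat directions, as in Lenstra's algorithm for integer programming \cite{lenstra}. Linear programming duality converts each flat direction into a function on positions, and the positions are ordered lexicographically by these functions.

\begin{thm}\label{onepass}
Let $u_1,\ldots,u_m,h$, and $K$ be positive integers, where $m\ge1$, such that $Kh<n$ and $Kh\notin\sg{u_1,\ldots,u_m}$. Then there is a labeling of $[n]$ that is $u_i$-sorted for every $i$ and whose number of $h$-inversions is at least
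\[\frac{n}{10}\left\lfloor\frac{K}{4m\phi(m)}\right\rfloor.\]
\end{thm}

\begin{proof}
Set $u_0=h$ and $\varepsilon=\phi(m)/K$. Vectors in $\R^{m+1}$ have coordinates indexed by $0,\ldots,m$, and those in $\R^m$ by $1,\ldots,m$. Let $v^0=(u_0,\ldots,u_m)$ and
\[Q_0=\Big\{a\in\R_{\ge0}^m:\sum_{i=1}^m a_iu_i=h\Big\}.\]
By hypothesis, $KQ_0$ contains no integer point.

Given a nonempty rational polytope $Q_{s-1}\subseteq Q_0$, take $c^s\in\Z^m$ from Lemma~\ref{slice}, and write $c^s\cdot Q_{s-1}=[\alpha_s,\beta_s]$. Then $\beta_s-\alpha_s\le\varepsilon$. If this interval contains an integer $b_s$, set
\[v^s=(b_s,c^s)\in\Z^{m+1}\quad\text{and}\quad Q_s=\{a\in Q_{s-1}:c^s\cdot a=b_s\},\]
and continue. In this case $\alpha_s<\beta_s$, so $Q_s$ is nonempty and has smaller dimension than $Q_{s-1}$. As $Q_0$ has dimension $m-1$, the process stops at some index $r\le m$ for which $[\alpha_r,\beta_r]$ contains no integer.

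The polytope $Q_{s-1}$ is defined by $a\ge0$ and the equations $\sum_{i\ge1}a_iv^t_i=v^t_0$ for $t<s$. Apply linear programming duality to the maximum and the minimum of $c^s$ on it. For each $s\le r$, this gives real combinations $w^{s,\pm}=\sum_{t<s}\mu^{s,\pm}_tv^t$ with
\begin{equation}\label{dual}
w^{s,-}_0=\alpha_s,\qquad w^{s,+}_0=\beta_s,\qquad w^{s,-}_i\le c^s_i\le w^{s,+}_i\quad(1\le i\le m).
\end{equation}
For $s<r$, the choice of $b_s$ then shows that
\begin{equation}\label{sandwich}
w^{s,-}_i\le v^s_i\le w^{s,+}_i\quad(0\le i\le m).
\end{equation}

Now let $\xi_1,\ldots,\xi_r$ be independent and uniform on $[0,1)$. Starting from $z_0(x)=x$, define functions on $\Z$ by
\[f_s^\pm=\xi_s+\sum_{t<s}\mu^{s,\pm}_tz_t,\qquad z_s=\fl{f_s^+}\qquad(1\le s\le r).\]
For $s<r$, let $\ell_s=\fl{f_s^+}-\fl{f_s^-}$. Let $\ell_r$ be one of
\[\fl{f_r^+}-f_r^-\qquad\text{and}\qquad f_r^+-\fl{f_r^-},\]
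chosen by an independent fair coin. Label the elements $x\in[n]$ according to the lexicographic order of the vectors $(\ell_1(x),\ldots,\ell_r(x),x)$.

Consider a \emph{step} from $x$ to $x+u_i$, where $0\le i\le m$, and write $\Delta f=f(x+u_i)-f(x)$. Call the step \emph{$s$-level} if $\Delta\ell_1=\cdots=\Delta\ell_s=0$. The claim is that, for $0\le s<r$, an $s$-level step satisfies $\Delta z_t=v^t_i$ for all $t\le s$. This is clear for $s=0$. If it holds for $s-1$, then every $(s-1)$-level step has
\begin{equation}\label{linear}
\Delta f_s^\pm=w^{s,\pm}_i.
\end{equation}
For $s<r$, the number $v^s_i$ is an integer, so \eqref{sandwich} and \eqref{linear} give
\[\Delta\fl{f_s^-}\le v^s_i\le\Delta\fl{f_s^+}.\]
Hence $\Delta\ell_s\ge0$, and $\Delta\ell_s=0$ forces $\Delta z_s=v^s_i$. This proves the claim, and \eqref{linear} holds for all $s\le r$.

For an $(r-1)$-level step with $i\ge1$, statements \eqref{dual} and \eqref{linear} show that $\Delta f_r^-$ and $\Delta\fl{f_r^-}$ are at most the integer $c^r_i$, while $\Delta f_r^+$ and $\Delta\fl{f_r^+}$ are at least $c^r_i$. So $\Delta\ell_r\ge0$ for either choice of $\ell_r$. Thus, along any step with $i\ge1$, the first coordinate of $(\ell_1,\ldots,\ell_r,x)$ that changes must increase. The labeling is therefore $u_i$-sorted for $1\le i\le m$.

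To count inversions, consider a step with $i=0$, and let $s<r$. Condition on values of $\xi_1,\ldots,\xi_{s-1}$ for which the step is $(s-1)$-level. The mean of $\fl{y+\xi_s}$ is $y$ for every real $y$, so $\Delta\ell_s$ is a nonnegative integer with mean $\beta_s-\alpha_s\le\varepsilon$. Summing over $s$, the step fails to be $(r-1)$-level with probability at most $m\varepsilon$.

Let $L=\fl{1/(4m\varepsilon)}$, which may be assumed positive, and write $[\alpha,\beta]=[\alpha_r,\beta_r]$. By Lemma~\ref{multiples}, at least $L/2$ values $k\le L$ satisfy
\[N<k\alpha\le k\beta<N+1\]
for some integer $N$. Fix such a $k$, and fix $x$ with $1\le x\le n-kh$. With probability at least $3/4$, all $k$ steps of size $h$ from $x$ to $x+kh$ are $(r-1)$-level. Condition on values of $\xi_1,\ldots,\xi_{r-1}$ for which this happens. From $x$ to $x+kh$, the functions $\ell_1,\ldots,\ell_{r-1}$ are unchanged, $f_r^-$ changes by $k\alpha$, and $f_r^+$ changes by $k\beta$.

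With probability $N+1-k\beta$, the function $\fl{f_r^+}$ changes by $N$, and then the first choice of $\ell_r$ decreases. With probability $k\alpha-N$, the function $\fl{f_r^-}$ changes by $N+1$, and then the second choice decreases. The conditional probability that $(x,x+kh)$ is an inversion is thus at least
\[\frac{1-k(\beta-\alpha)}{2}\ge\frac38.\]
Since $kh\le Kh/4<n/4$, there are at least $3n/4$ choices of $x$. The expected number of $h$-inversions is at least
\[\frac L2\cdot\frac{3n}{4}\cdot\frac34\cdot\frac38\ge\frac{nL}{10},\]
and some labeling attains this number.
\end{proof}

\begin{example}
Let $(u_1,u_2)=(3,5)$ and $h=1$. The vector $c^1=(1,2)$ has $c^1\cdot Q_0=[1/3,2/5]$, so $r=1$. With $\xi_1=0$, the first choice of $\ell_1$ is $\fl{2x/5}-x/3$. For $n=8$ it gives the labeling $2\,1\,5\,3\,7\,6\,4\,8$, which is $3$-sorted and $5$-sorted.
\end{example}

\begin{thm}\label{answer}
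For every $n\ge2$ and every sequence $H$ of $p$ increments,
\[\frac{n\,\kappa(H,n)}{40\,p\,\phi(p)}\le W(H,n)\le 2p\,n\,\kappa(H,n).\]
\end{thm}

\begin{proof}
The upper bound is \eqref{classical}. For the lower bound, let $K=\kappa(H,n)$ be attained in pass $j$. Since $Kh_j<n$, the number $Kh_j$ is not in $\sg{n,h_1,\ldots,h_{j-1}}$ either. Apply Theorem~\ref{onepass} to these $j \le p$ generators, with $h=h_j$. The first $j-1$ passes leave the resulting labeling unchanged, so
\[W(H,n)\ge n+\frac{n}{10}\left\lfloor\frac{K}{4p\phi(p)}\right\rfloor\ge\frac{nK}{40\,p\,\phi(p)}.\qedhere\]
\end{proof}

Finding the best sequence is now a problem in arithmetic. The lower bound below counts representable integers, an idea also central to \cite{poonen,plaxton}. The upper bound uses random increments of prescribed sizes. It rests on the principle that typical Frobenius numbers are about as small as counting allows, which Aliev and Henk \cite{aliev} and Marklof \cite{marklof} established for a fixed number of generators of comparable size. Here the sizes differ by powers of $n$ and the number of generators may grow, so a direct argument is given.

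\begin{thm}\label{exponent}
There is an absolute constant $C$ such that, for all $p\ge1$ and $n\ge2$,
\[(2p)^{-C}\,n^{1+1/X_p}\le W_p(n)\le(2p)^{C}\,n^{1+1/X_p}.\]
The upper bound is attained by a decreasing sequence. In particular, $W_p(n)=\Theta(n^{1+1/X_p})$ for each fixed $p$.
\end{thm}

\begin{proof}
By Theorem~\ref{answer} and the monotonicity of $X_p$, it suffices to prove two statements. Every sequence of exactly $p$ increments has $\kappa(H,n)\ge n^{1/X_p}/(32p)$, and some decreasing sequence of $p$ increments has $\kappa(H,n)\le(2p)^{O(1)}n^{1/X_p}$.

First let $H$ be arbitrary. Write $\kappa=\kappa(H,n)$ and $B=32p\kappa$, and list the increments by size as $g_1>\cdots>g_p=1$. Suppose that $Bg_j<n$, and call the increments $g_j,\ldots,g_p$ \emph{small}. For a small increment $g$, each multiple $kg$ with $\kappa<k\le2\kappa+1$ is less than $n$, and so is a nonnegative combination of the increments used before $g$. By addition, the same is true of $kg$ for every $k>\kappa$.

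Set $Y=2p\kappa g_j$. Any integer $t\ge Y$ is a combination of the small increments with every coefficient exceeding $\kappa$, because $g_p=1$ can absorb the remainder. Take the small increments in the reverse of their order of use, and replace the current multiple of each by a nonnegative combination of increments used before it. This never lowers a remaining coefficient and never restores an increment already removed. Hence every integer $t\ge Y$ lies in $\sg{g_1,\ldots,g_{j-1}}$.

Let $g_{j-1},\ldots,g_{j-d}$ be those of $g_1,\ldots,g_{j-1}$ that are at most $2Y$. They all exceed $1$, and they represent both $Y$ and $Y+1$, so $d\ge2$. Counting the representations of the integers in $[Y,2Y]$ gives
\[Y\le\prod_{i=j-d}^{j-1}\left(1+\frac{2Y}{g_i}\right)\le\frac{(4Y)^d}{g_{j-1}\cdots g_{j-d}}.\]
Therefore $g_{j-1}\cdots g_{j-d}\le(16Y)^{d-1}=(Bg_j)^{d-1}$.

Put $X=\log_Bn$ and $\gamma_j=\log_Bg_j$. It has been shown that, for each $j$, either $\gamma_j+1\ge X$ or
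\[\gamma_j+1\ge\frac{\gamma_{j-1}+\cdots+\gamma_{j-d}}{d-1}\]
for some $d$ with $2\le d\le j-1$. Induction and \eqref{recursion} give $\gamma_j\ge e_j(X)$. In particular $e_p(X)\le\gamma_p=0$, so $X\le X_p$. This means that $B\ge n^{1/X_p}$, which is the first statement.

For the second statement, let $\tau=n^{1/X_p}$ and $e_j=e_j(X_p)$, so that $e_1\ge\cdots\ge e_p=0$. With $C_0$ as in Theorem~\ref{rough}, set
\[Z=(2p)^A,\qquad D=C_0\log Z,\qquad P=Z^{C_0},\qquad R=64p^4DP^2,\]
where the absolute constant $A$ is large enough that $p^4D^2\le Z/4$ for all $p$. For $j<p$, let $N_j=\lceil P\tau^{e_j}\rceil$. Choose $h_j$ uniformly and independently from the integers in
\[\big[(p-j)N_j,\ (p-j+1)N_j\big)\]
that have no prime factor below $Z$, and let $h_p=1$. This sequence is decreasing, and $h_j\ge\tau^{e_j}$ for all $j$. For $j<p$, it satisfies $h_j<pN_j\le2pP\tau^{e_j}$, and Theorem~\ref{rough} shows that each possible value of $h_j$ has probability at most $D/N_j$.

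A prime $q\ge Z$ divides $h_j$ with probability at most $pD/q$. So the increments fail to be pairwise coprime with probability at most
\[\frac{p^2}{2}\sum_{q\ge Z}\frac{p^2D^2}{q^2}\le\frac{p^4D^2}{Z}\le\frac14.\]

Consider pass $j$, and let $y=e_j+1$. If $y=X_p$, then $h_j\ge n/\tau$, and $kh_j<n$ implies $k<\tau$. Otherwise \eqref{recursion} gives some $d\ge2$ with
\begin{equation}\label{balance}
e_{j-1}+\cdots+e_{j-d}=(d-1)y.
\end{equation}
Each summand is at most $y$. For $d=2$ this holds because the summands are nonnegative. For $d\ge3$, the term of \eqref{recursion} indexed by $d-1$ is at least $y$, which gives $e_{j-d}\le y$.

Let $Y=R\tau^y$, so that $h_{j-1},\ldots,h_{j-d}$ are all less than $Y$, and write $h=h_{j-1}$. Call pass $j$ \emph{exceptional} if there is an integer $a$ with $1\le a<h$ and
\begin{equation}\label{exceptional}
0<\|ah_i/h\|\le pN_i/Y\quad\text{for all $i$ with } j-d\le i\le j-2.
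\end{equation}
Fix $h$ and $a$. As $b$ runs through the residues modulo $h$, the fraction $ab/h$ is equidistributed on a finite subgroup of $\R/\Z$. Hence, for any $\delta>0$, at most $2\delta h$ residues satisfy $0<\|ab/h\|\le\delta$. Since $h<pN_i$, each residue occurs at most $N_i/h+1\le2pN_i/h$ times in the interval from which $h_i$ is chosen. The condition on $h_i$ in \eqref{exceptional} therefore has probability at most
\[\frac{2pN_i}{Y}\,h\cdot\frac{2pN_i}{h}\cdot\frac{D}{N_i}\le\frac{8p^2DP}{R}\,\tau^{e_i-y}.\]
These conditions are independent, and there are fewer than $2pP\tau^{e_{j-1}}$ values of $a$. By \eqref{balance} the powers of $\tau$ cancel, so pass $j$ is exceptional with probability at most
\[2pP\left(\frac{8p^2DP}{R}\right)^{d-1}\le\frac{16p^3DP^2}{R}=\frac1{4p}.\]

With probability at least $1/2$, then, the increments are pairwise coprime and no pass is exceptional. Fix such a sequence, and consider a pass $j$ with $y<X_p$. By coprimality, $ah_i/h$ is not an integer when $h\nmid a$ and $i\le j-2$. Since the pass is not exceptional and $h_i<pN_i$, Lemma~\ref{frobenius} applies to $h_{j-1},\ldots,h_{j-d}$ with $u_1=h$. Every integer that is at least $\phi(p)Y$ is thus a nonnegative combination of earlier increments. Finally $Y/h_j\le R\tau$, so
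\[\kappa(H,n)\le\phi(p)R\tau=(2p)^{O(1)}n^{1/X_p}.\qedhere\]
\end{proof}

\section{Further directions}

The constants in Theorems~\ref{answer} and~\ref{exponent} are absolute, so the number of passes may grow with $n$. This section records two consequences and then describes what is still unknown.

\subsection{The optimal cost for many passes}\

The recursion \eqref{recursion} can be read as covering the triangle under the line of slope $1$ on $[0,X_p]$ by $p$ ramps, each of area $1/2$. Comparing areas determines $X_p$ to within $1/2$.

\begin{lem}\label{size}
For every $p$, $X_p^2\le p\le X_p^2+X_p$. In particular, $\sqrt p-1/2<X_p\le\sqrt p$.
\end{lem}

\begin{proof}
Write $X=X_p$ and $e_j=e_j(X)$. Let $y_j=e_j+1$ for $j\le p$ and $y_{p+1}=0$, so that $X=y_1\ge\cdots\ge y_{p+1}$. For $0\le j\le p$, define the convex function
\[G_j(y)=-y+\sum_{i\le j}\max\{0,y-e_i\}=\max_{0\le d\le j}\Big((d-1)y-\sum_{i=j-d+1}^{j}e_i\Big).\]
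By \eqref{recursion} and the nonnegativity of the $e_i$, all of these satisfy $G_j(y_{j+1})\le0$. Consequently $G_j(y_j)=G_{j-1}(y_j)+1\le1$ for $j\ge1$.

If $1\le j<p$ and $y_{j+1}<y_j$, then $y_{j+1}<X$. So one of the terms with $d\ge2$ vanishes at $y_{j+1}$, and $G_j\ge0$ on $[y_{j+1},y_j]$. Also $G_p\ge0$, because its term with $d=1$ is $-e_p=0$. Convexity now gives
\[0\le\int_{y_{j+1}}^{y_j}G_j(y)\,dy\le\frac{y_j-y_{j+1}}{2}\qquad(1\le j\le p).\]
The sum of these integrals is
\[-\frac{X^2}{2}+\sum_{i=1}^p\int_0^{y_i}\max\{0,y-e_i\}\,dy=\frac{p-X^2}{2},\]
and therefore $0\le p-X^2\le X$.
\end{proof}

Lemma~\ref{size} and Theorem~\ref{exponent} yield the following result.

\begin{thm}\label{asymptotic}
Uniformly in $p$ and $n$,
\[\log\frac{W_p(n)}{n}=\frac{\log n}{\sqrt p}+O\left(\frac{\log n}{p}+\log (2p)\right).\]
In particular, $W_p(n)=n^{1+(1+o(1))/\sqrt p}$ if $p\to\infty$ and $p=o((\log n/\log\log n)^2)$.
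\end{thm}

For example, with natural logarithms and a fixed $\gamma>0$, the best cost attainable with $\fl{\gamma\log n}$ increments is $n\exp\big(\sqrt{(\log n)/\gamma}\,\big)$, up to a power of $\log n$.

\subsection{Sequences with nearly linear cost}\

Zhao and Ni \cite{zhao} ask whether every sequence that uses $O(n\log^2n)$ comparisons owes its speed to the representation of distances by earlier increments. The answer is yes if the power of the logarithm is left unspecified.

\begin{thm}\label{polylog}
For each $n$, let $H_n$ be an increment sequence whose terms are at most $n/2$. Shellsort with $H_n$ makes at most $n(\log n)^{O(1)}$ comparisons in the worst case if and only if the length of $H_n$ and the multiplier $\kappa(H_n,n)$ are both at most $(\log n)^{O(1)}$.
\end{thm}

\begin{proof}
A pass with increment $h$ makes at least $n-h\ge n/2$ comparisons, so the bound on comparisons implies the bound on the length. Given the bound on the length, Theorem~\ref{answer} shows that the number of comparisons and $n\kappa(H_n,n)$ agree up to a power of $\log n$.
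\end{proof}

Similarly, take any infinite set of increments that contains $1$ and has $n^{o(1)}$ members below $n$, and use those members in decreasing order. The cost is then $n^{1+o(1)}\kappa(H,n)$, so the worst-case exponent of such a sequence is exactly the one predicted by the Frobenius problem.

\subsection{Open questions}\

The results above ignore powers of $p$. They therefore do not decide the least cost over all $p$, where the number of comparisons lies between the lower bound $\Omega(n(\log n/\log\log n)^2)$ of \cite{poonen,plaxton} and Pratt's upper bound $O(n\log^2n)$. Theorem~\ref{onepass} makes one pass expensive, and it is not known how many passes a single labeling can make expensive. Even for one pass, the best possible replacement for the factor $m\phi(m)$ has not been determined.

The sequences in Theorem~\ref{exponent} are found by a random choice. An explicit family that attains the exponent $1+1/X_p$ for every $p$ would be of interest.

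Finally, the posets considered here have chain covers given by translations. One could ask for an analogue of Theorem~\ref{onepass} for other families of chain covers with the non-messing-up property, such as those obtained by splitting elements in \cite{tenner}.

\end{document}
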